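\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\prob}{\stackrel{P}{\longrightarrow}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbb}{{\mathbb B}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ic}{\mathbin{\square}}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\oL}{\overline{\Lambda}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A L\'evy--Khintchine theorem for large deviations]{A L\'evy--Khintchine theorem for large deviations of random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines all good rate functions that can govern the large deviations of the row sums of a triangular array, each row of which consists of i.i.d.\ random vectors in a separable Banach space. Nothing is assumed about the tails, the scaling or the speed. The rate function is always the infimal convolution of a convex function and a subadditive function, and every such convolution occurs. The convex part is the Legendre transform of a truncated cumulant, which need not be smooth or steep. The subadditive part is read off from the tail of one summand. This gives necessary and sufficient conditions for the large deviation principle. In $\bbr^d$, when the speed is of smaller order than the number of summands, the convex part can be taken to be the Cram\'er transform of a unique infinitely divisible law. Truncated power laws and stretched exponential vectors are treated as examples.
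\end{abstract}

\keywords{large deviation, triangular array, heavy tails, truncation, big jumps, infinite divisibility}
\maketitle

\section{Introduction}\label{sec:intro}

A sum of many independent terms is known to reach an unlikely value in two ways. Either all the terms are biased, as in Cram\'er's theorem, or a few of them are very large while the others behave as usual. This paper shows that, for identically distributed terms, there is no third way. The question comes from \cite{chakrabarty:2012}, who studied power laws truncated at a level that grows with the sample size. He found big jumps when the truncation is soft and light-tailed behavior when it is hard, and he left open the regime in between. Truncation is only one way of letting the law of the terms depend on their number. Here the law may depend on that number in any manner.

Let $\bbb$ be a separable real Banach space with dual $\bbb^*$. For each $n$, let $X_{n1},\ldots,X_{nn}$ be i.i.d.\ copies of a $\bbb$-valued random vector $X_n$ with law $\mu_n$, and put
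$$
S_{n,k}:=X_{n1}+\cdots+X_{nk}\,,\qquad S_n:=S_{n,n}\,.
$$
Any centering and scaling is included in $X_n$. The index $n$ may be restricted to an infinite set of integers, so all results apply to subsequences. A \emph{speed} is a positive sequence $a_n\to\infty$. By a \emph{rate function} we always mean a good one, that is, a function $I:\bbb\to[0,\infty]$ with compact sublevel sets and infimum zero. The sequence $S_n$ satisfies the large deviation principle (LDP) with speed $a_n$ and rate function $I$ if, for open $G$ and closed $F$,
$$
\liminf_{n\to\infty}\frac{\log P(S_n\in G)}{a_n}\ge-\inf_GI\,,\qquad
\limsup_{n\to\infty}\frac{\log P(S_n\in F)}{a_n}\le-\inf_FI\,.
$$
We write $u_n\ll v_n$, or $v_n\gg u_n$, if $u_n/v_n\to0$.

For weak convergence, the general limit problem for triangular arrays was solved in the 1930s; see \cite{gnedenko:kolmogorov:1954}. The possible limits are described by the L\'evy--Khintchine formula, and convergence is decided by the tail and the truncated moments of one summand. We prove the counterparts of both statements for large deviations. The possible rate functions are exactly
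\begin{equation}\label{e:main}
I(x)=(C\ic J)(x):=\inf_{y\in\bbb}\{C(y)+J(x-y)\}\,,
\end{equation}
where $C$ is a convex rate function and $J$ is a subadditive one, meaning that $J(x+y)\le J(x)+J(y)$. The function $C$ is the cost of biasing the summands, and is computed from a truncated moment generating function. The function $J$ is the cost of big jumps, and is computed from the tail of $X_n$. In $\bbr^d$ we also identify the rate functions that can occur at a given speed.

Many special cases of \eqref{e:main} are known. The theorems of Cram\'er and of G\"artner and Ellis give convex rate functions; see \cite{dembo:zeitouni:1998}. The second of these needs a smoothness assumption for its lower bound. \cite{lynch:sethuraman:1987} showed that exponential tails produce jumps of linear cost, and \cite{ledoux:1992} found necessary and sufficient conditions for moderate deviations of a fixed law in a Banach space. For big jumps we refer to \cite{nagaev:1969}, \cite{hult:2005} and \cite{rhee:2019}, and for truncated power laws also to \cite{kerriou:morters:2022} and \cite{chong:borovkov:2025}. The closest results concern stretched exponential tails. On the line, \cite{brosset:2020} obtained the infimal convolution of a quadratic and a concave power at the transition between the two behaviors, and \cite{klein:2020} obtained non-convex rate functions for triangular arrays. In $\bbr^d$, \cite{gantert:2026} proved a principle of a few big jumps. Each of these works fixes a class of tails. For arbitrary laws on the line, \cite{hahn:klass:1997} determined the tail of the sum up to a factor $2$ in the exponent, and \cite{borovkov:2026} studies conditions for local LDPs of general families of random vectors. The analogy between convolution and infimal convolution is the basis of idempotent probability; see \cite{puhalskii:2001}. As far as we know, neither the classification \eqref{e:main} nor the general criterion has appeared before.

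The tools are classical: subsequential compactness for LDPs, the maximal inequality of \cite{montgomery-smith:1993}, the stopping argument of \cite{hoffmann-jorgensen:1974}, the martingale of \cite{yurinskii:1974}, and the entropy method of \cite{csiszar:1984}. The main step is Lemma \ref{l:tilt}. It shows that once big jumps are removed, every i.i.d.\ change of measure of admissible entropy obeys a law of large numbers. This replaces the smoothness assumption of the G\"artner--Ellis theorem.

Section \ref{sec:general} contains the criterion for the LDP. The rate functions are classified in Section \ref{sec:class}. Section \ref{sec:ex} applies the criterion to two heavy-tailed models, and Section \ref{sec:con} sums up.

\section{Large deviations: the general array}\label{sec:general}

Fix a speed $a_n$. In this section we assume that
\begin{equation}\label{e:lln}
S_n\prob0\,.
\end{equation}
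Lemma \ref{l:center} will show that, whenever an LDP holds, this can be arranged along subsequences by a shift. Let $B_\vep$ be the closed ball of radius $\vep$ about the origin, and let $A^\delta$ be the closed $\delta$-neighborhood of a set $A$. Fenchel--Legendre transforms between $\bbb$ and $\bbb^*$ are denoted by a star. Recall that $(S_n)$ is \emph{exponentially tight} if for every $M$ there is a compact set $K$ with $P(S_n\notin K)\le e^{-Ma_n}$ for all large $n$.

For $\vep>0$ and $f\in\bbb^*$, define $p_n(\vep):=nP(\|X_n\|>\vep)$ and
$$
\Lambda_{n,\vep}(f):=\frac n{a_n}\log E\left[e^{a_nf(X_n)}\one(\|X_n\|\le\vep)\right]\,.
$$
The latter is nondecreasing in $\vep$, so we may put
$$
\uL(f):=\lim_{\vep\downarrow0}\liminf_{n\to\infty}\Lambda_{n,\vep}(f)\,,\qquad
\oL(f):=\lim_{\vep\downarrow0}\limsup_{n\to\infty}\Lambda_{n,\vep}(f)\,.
$$
We say that the array has \emph{characteristics} $(C,j)$ if $\uL^*=\oL^*=C$, $j(0)=0$, and for all $z\ne0$,
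\begin{equation}\label{e:j}
\begin{split}
-j(z)&=\lim_{\delta\downarrow0}\liminf_{n\to\infty}a_n^{-1}\log\{nP(\|X_n-z\|<\delta)\}\\
&=\lim_{\delta\downarrow0}\limsup_{n\to\infty}a_n^{-1}\log\{nP(\|X_n-z\|<\delta)\}\,.
\end{split}
\end{equation}
Characteristics involve only the law of one summand, and they are inherited by subsequences. Given $j$, let $J$ be the largest lower semicontinuous function lying below
\begin{equation}\label{e:J}
x\mapsto\inf\{j(z_1)+\cdots+j(z_r):r\ge1,\ z_1+\cdots+z_r=x\}\,.
\end{equation}
The function \eqref{e:J} is subadditive, and hence so is $J$.

\begin{theorem}\label{t:main}
Assume \eqref{e:lln}, and let $(S_n)$ be exponentially tight.
\begin{enumerate}
\item[(i)] Every subsequence has a further subsequence along which the array has characteristics.
\item[(ii)] If the array has characteristics $(C,j)$, then $C$ is a convex rate function, $J$ is a subadditive rate function, and $S_n$ satisfies the LDP with rate function $C\ic J$.
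\end{enumerate}
Consequently, under \eqref{e:lln}, $S_n$ satisfies the LDP with rate function $I$ if and only if it is exponentially tight and $C\ic J=I$ for the characteristics of every subsequence that has them.
\end{theorem}

Subsequences appear in the last statement because $I$ does not determine the characteristics. For instance, a jump that costs more than a combination of other jumps leaves no trace in $I$. Exponential tightness is dealt with in Theorem \ref{t:tight}.

The idea of the proof is as follows. Exponential tightness forces each jump of a given size to have a positive cost, so only boundedly many such jumps matter. They can be inserted in a row without disturbing the other summands, which explains $J$. If two deviations are achieved without big jumps, then mixing the two conditional laws of a summand achieves any intermediate deviation, which explains the convexity of $C$. We shall use three known facts.

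\begin{enumerate}
\item[(F1)] A sequence of random vectors in $\bbb$ that satisfies an LDP is exponentially tight, and an exponentially tight sequence has a subsequence that satisfies an LDP \citep[Exercise 4.1.10 and Lemma 4.1.23]{dembo:zeitouni:1998}. For exponential tightness it suffices that for all $M$ and $\delta>0$ there be a compact $K$ with $P(S_n\notin K^\delta)\le e^{-Ma_n}$ for large $n$ \citep[Lemma 3.3]{feng:kurtz:2006}.
\item[(F2)] If two independent sequences satisfy LDPs with the same speed and rate functions $I'$ and $I''$, then their sum satisfies the LDP with rate function $I'\ic I''$ \citep[Exercise 4.2.7]{dembo:zeitouni:1998}.
\item[(F3)] For i.i.d.\ summands in any Banach space and $t>0$,
$$
P\Bigl(\max_{k\le n}\|S_{n,k}\|>30t\Bigr)\le9P(\|S_n\|>t)\,;
$$
see \cite{montgomery-smith:1993}.
\end{enumerate}

Let $V_n$ be the first summand of largest norm in row $n$. For Borel $A\subset B_\vep^c$,
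\begin{equation}\label{e:V}
(1-p_n(\vep))\,nP(X_n\in A)\le P(V_n\in A)\le nP(X_n\in A)\,.
\end{equation}
Let $T^\vep_{n,k}$, $k\le n$, be the partial sums of i.i.d.\ vectors with law $\mu_n(\cdot\mid B_\vep)$, and put $T_n^\vep:=T^\vep_{n,n}$. They are distributed as the sums $S_{n,k}$ conditioned on $\|V_n\|\le\vep$.

\begin{lemma}\label{l:basic}
For every $\vep>0$, $p_n(\vep)\to0$ and $E\max_{k\le n}\|T^\vep_{n,k}\|\to0$. If $(S_n)$ is exponentially tight, then so are $(V_n)$ and $(T_n^\vep)$, and there is $c>0$ such that for large $n$,
\begin{equation}\label{e:mgf}
E\exp\left(ca_n\|T_n^1\|\right)\le e^{a_n}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:lln} and (F3), $\max_k\|S_{n,k}\|\prob0$. Hence $V_n\prob0$, which means that $p_n(\vep)\to0$ for all $\vep$. It follows that $\overline T_n:=\max_k\|T^\vep_{n,k}\|\prob0$. The steps of this walk have norm at most $\vep$. Restarting it at the successive times at which it has moved by more than $L$, we get
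\begin{equation}\label{e:hj}
P\left(\overline T_n>r(L+\vep)\right)\le P\left(\overline T_n>L\right)^r,\qquad r=1,2,\ldots\,.
\end{equation}
This gives uniform integrability, so $E\overline T_n\to0$.

Let $K$ be compact, convex and symmetric. Apply (F3) to the norm whose unit ball is $K+B_\delta$, and let $\delta\downarrow0$. Then
$$
P(S_{n,k}\notin30K\mbox{ for some }k\le n)\le9P(S_n\notin K)\,.
$$
Every compact set lies in such a $K$, and $P(\|V_n\|\le\vep)\to1$. This proves the exponential tightness of $V_n$ and $T_n^\vep$. For $\vep=1$, it also gives an $L$ with $P(\overline T_n>L)\le e^{-a_n}$ for large $n$. With $c=1/(2L+2)$, \eqref{e:hj} bounds the left side of \eqref{e:mgf} by $\sum_{r\ge0}e^{(r+1)a_n/2-ra_n}$, which is at most $e^{a_n}$ for large $n$.
\end{proof}

Suppose now that $(S_n)$ is exponentially tight. Call a subsequence \emph{regular} if along it $S_n$, $V_n$ and all $T_n^{1/m}$, $m\ge1$, satisfy LDPs. By (F1) and a diagonal argument, every subsequence contains a regular one. In the next three lemmas $n$ runs through a regular subsequence, and the rate functions of the above sequences are denoted by $I$, $j$ and $I_m$. By \eqref{e:V}, $j$ satisfies \eqref{e:j}, and $j(0)=0$ because $V_n\prob0$. For large $n$ and all Borel $A$,
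$$
P\bigl(T_n^{1/(m+1)}\in A\bigr)\le2P\bigl(T_n^{1/m}\in A\bigr)\le4P(S_n\in A)\,.
$$
Therefore $I\le I_1\le I_2\le\cdots$. Since $I_m(0)=0$ for all $m$, the function
$$
C:=\sup_mI_m
$$
is a rate function with $C(0)=0$. We write $\Ent(\nu|\mu)$ for relative entropy.

\begin{lemma}\label{l:tilt}
Let $\nu_n$ be probability measures with $\nu_n(B_{\vep_n})=1$, where $\vep_n\to0$, such that
$$
\limsup_{n\to\infty}\frac n{a_n}\Ent(\nu_n|\mu_n)\le h<\infty\,.
$$
Suppose that $n\int f\,d\nu_n\to\ell(f)\in\bbr$ for all $f$ in a set $D\subset\bbb^*$. Then there is $y\in\bbb$ with $C(y)\le h$ and $f(y)=\ell(f)$ for all $f\in D$.
\end{lemma}

\begin{proof}
Let $\|f\|\le c$, with $c$ as in \eqref{e:mgf}. The variational inequality for the entropy gives, for large $n$,
\begin{align*}
n\int\log\cosh(a_nf)\,d\nu_n&\le n\Ent(\nu_n|\mu_n)+n\log\int_{B_1}\cosh(a_nf)\,d\mu_n\\
&\le(h+1)a_n+\log\max_\pm Ee^{\pm a_nf(T_n^1)}\le(h+2)a_n\,.
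\end{align*}
We have $u^2\le4(1+|u|)\log\cosh u$ for all real $u$, and $|f|\le c\vep_n$ on the support of $\nu_n$. Hence
\begin{equation}\label{e:var}
n\int f^2\,d\nu_n\le4(h+2)\left(a_n^{-1}+c\vep_n\right)\longrightarrow0\,.
\end{equation}
By scaling, the left side tends to zero for every $f\in\bbb^*$.

Fix $m\ge1$, $\delta>0$ and a finite set $D_0\subset D$. Let
$$
F:=\{y:|f(y)-\ell(f)|\le\delta\mbox{ for all }f\in D_0\}\,,
$$
and $A_n:=\{S_n\in F,\ \|V_n\|\le1/m\}$. Let $Q_n$ be the law under which the summands are i.i.d.\ with law $\nu_n$. By \eqref{e:var} and Chebyshev's inequality, $Q_n(A_n)\to1$. Relative entropy does not increase when we pass to the partition $\{A_n,A_n^c\}$, so
$$
-Q_n(A_n)\log P(A_n)\le n\Ent(\nu_n|\mu_n)+\log2\,.
$$
Since $P(A_n)\le P(T_n^{1/m}\in F)$, the upper bound in the LDP gives $\inf_FI_m\le h$. Thus the compact set $F\cap\{I_m\le h\}$ is nonempty. As $m$, $\delta$ and $D_0$ vary, these sets have the finite intersection property. Any point $y$ in their intersection has the required properties.
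\end{proof}

\begin{lemma}\label{l:convex}
The function $C$ is convex. Moreover, $C^*\le\uL$, and
\begin{equation}\label{e:upper}
\oL(tf)\le C^*(tf)\quad\mbox{whenever }C^*(f)<\infty\mbox{ and }0<t<1\,.
\end{equation}
Consequently, $\uL^*=\oL^*=C$.
\end{lemma}

\begin{proof}
Let $C(x_0)$ and $C(x_1)$ be finite, and let $0<t<1$. Since $I_m\le C$, we can choose $n=n_m\uparrow\infty$ so that the events
$$
A_m^i:=\{\|S_n-x_i\|<1/m,\ \|V_n\|\le1/m\}\,,\qquad i=0,1\,,
$$
have probability at least $\exp\{-a_n(C(x_i)+1/m)\}$. Given $A_m^i$, the summands have a common law $\nu_m^i$, which is carried by $B_{1/m}$. Entropy relative to a product measure is at least the sum of the entropies of the marginals. Therefore
$$
n\Ent(\nu^i_m|\mu_n)\le-\log P(A_m^i)\le a_n(C(x_i)+1/m)\,.
$$
Also, $n\int f\,d\nu_m^i=E[f(S_n)\mid A_m^i]\to f(x_i)$ for all $f\in\bbb^*$. Apply Lemma \ref{l:tilt}, along $(n_m)$ and with $D=\bbb^*$, to $(1-t)\nu_m^0+t\nu_m^1$. By convexity of the entropy,
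$$
C((1-t)x_0+tx_1)\le(1-t)C(x_0)+tC(x_1)\,.
$$

Next, $\Lambda_{n,1/m}(f)=a_n^{-1}\log E\exp\{a_nf(T_n^{1/m})\}+o(1)$. The lower bound in the LDP shows that the lower limit of this is at least $f(x)-I_m(x)\ge f(x)-C(x)$, for every $x$. Hence $\uL\ge C^*$.

For \eqref{e:upper}, put $\phi_m(s):=\Lambda_{n_m,1/m}(sf)$ for a new sequence $n_m\uparrow\infty$. By Lemma \ref{l:basic}, this sequence can be chosen so that
$$
\phi_m(t)\to\oL(tf)\,,\qquad\phi_m(0)\to0\,,\qquad\phi_m'(0)=Ef\bigl(T_{n_m}^{1/m}\bigr)\to0\,.
$$
Each $\phi_m$ is smooth and convex. So $\phi_m$ and $\phi_m'$ are at least $-o(1)$, uniformly on $[0,1]$. With $n=n_m$, the probability measure $\nu$ proportional to $e^{a_nsf}\one_{B_{1/m}}\,\mu_n$ satisfies
\begin{equation}\label{e:esscher}
n\int f\,d\nu=\phi_m'(s)\,,\qquad\frac n{a_n}\Ent(\nu|\mu_n)=s\phi_m'(s)-\phi_m(s)\,.
\end{equation}

Fix $L>C^*(f)/(1-t)$; note that $L>0$. Suppose that $\phi_m'(t)>L$ for infinitely many $m$. For large such $m$, there is $s_m\in(0,t)$ with $\phi_m'(s_m)=L$. By \eqref{e:esscher} and Lemma \ref{l:tilt}, there is $y$ with $f(y)=L$ and $C(y)\le tL$. Then $C^*(f)\ge(1-t)L$, a contradiction. So $\phi_m'(t)$ is bounded, and by convexity so is $\phi_m(t)$. Let $\ell$ be a limit point of $\phi_m'(t)$. Using \eqref{e:esscher} with $s=t$ and Lemma \ref{l:tilt} again, we find $y$ with $f(y)=\ell$ and $C(y)\le t\ell-\oL(tf)$. This proves \eqref{e:upper}.

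Finally, $C^*(tf)\le tC^*(f)$ because $C^*(0)=0$. Thus \eqref{e:upper} gives $\oL^*(x)\ge t\{f(x)-C^*(f)\}$. Letting $t\uparrow1$ and optimizing over $f$, we obtain $C^{**}\le\oL^*\le\uL^*\le C^{**}$. As $C$ is convex and lower semicontinuous, $C^{**}=C$.
\end{proof}

\begin{lemma}\label{l:jumps}
The function $J$ is a rate function, and $I=C\ic J$. Furthermore, for every $\vep>0$ there is $\kappa>0$ such that $p_n(\vep)\le e^{-\kappa a_n}$ for large $n$.
\end{lemma}

\begin{proof}
Let $y\in\bbb$, let $z_1,\ldots,z_r$ be nonzero, and let $\delta<1/m<\min_i\|z_i\|/2$. Choose $r$ positions in the row. Require the summands there to be within $\delta$ of $z_1,\ldots,z_r$, in this order, and require all the others to lie in $B_{1/m}$. Different sets of positions give disjoint events. So, for large $n$,
\begin{multline}\label{e:plant}
P\Bigl(\Bigl\|S_n-y-\sum_{i=1}^rz_i\Bigr\|<(r+1)\delta\Bigr)\\
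\ge\frac12\binom nr\,P\bigl(\|T^{1/m}_{n,n-r}-y\|<\delta\bigr)\prod_{i=1}^rP(\|X_n-z_i\|<\delta)\,.
\end{multline}
Taking $y=0$ and all $z_i$ equal to $z$, we get $I(rz)\le rj(z)$. The set $\{I=0\}$ is bounded, so $j(z)>0$ for $z\ne0$. The sublevel sets of $j$ are compact, so $j$ is bounded away from zero on $\{\|z\|\ge\vep\}$. By \eqref{e:V}, this proves the last assertion of the lemma. If $N_n(\vep)$ is the number of summands of norm larger than $\vep$, it follows that
\begin{equation}\label{e:count}
P(N_n(\vep)\ge R)\le p_n(\vep)^R\le e^{-R\kappa a_n}\,,\qquad R=1,2,\ldots\,.
\end{equation}

We claim that, for fixed $r$ and $m$, $T^{1/m}_{n,n-r}$ satisfies the LDP with rate function $I_m$. We omit the superscript $1/m$. Since $I_m$ has compact sublevel sets, it suffices to show that for all $\delta,M>0$, all large $n$ and all Borel $A$,
\begin{align*}
P(T_{n,n-r}\in A)&\le2P(T_n\in A^\delta)\,,\\
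P(T_n\in A)&\le2P(T_{n,n-r}\in A^\delta)+e^{-Ma_n}\,.
\end{align*}
The first inequality holds because the sum of the last $r$ steps is independent of $T_{n,n-r}$ and tends to zero in probability. For the second, use \eqref{e:count} to find $R$ such that, outside an event of probability $e^{-Ma_n}$, fewer than $R$ steps of $T_n$ have norm larger than $\delta/r$. Condition on this and on $T_n\in A$. The steps remain exchangeable. So the last $r$ of them all lie in $B_{\delta/r}$ with conditional probability at least $1-rR/n\ge1/2$. This proves the claim.

Now \eqref{e:plant} gives $I(y+\sum_iz_i)\le C(y)+\sum_ij(z_i)$, and we already know that $I\le C$. By lower semicontinuity, $I\le C\ic J$. In particular $J\ge I$, so $J$ is a rate function.

For the reverse inequality, let $V_n^{(1)},V_n^{(2)},\ldots$ be independent copies of $V_n$, independent of the truncated walk. By \eqref{e:V}, for closed $F$ and large $n$,
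$$
P(S_n\in F,\ N_n(1/m)=r)\le2^rP\bigl(T^{1/m}_{n,n-r}+V_n^{(1)}+\cdots+V_n^{(r)}\in F\bigr)\,.
$$
By the claim and (F2), the sum on the right satisfies an LDP with rate function $I_m\ic j\ic\cdots\ic j\ge I_m\ic J$. By \eqref{e:count}, only boundedly many values of $r$ matter at any given exponential level. Hence $I\ge I_m\ic J$ for every $m$.

Suppose that $I(x)<\infty$, and choose $y_m$ with $I_m(y_m)+J(x-y_m)\le I(x)$. These points lie in the compact set $\{I\le I(x)\}$. If $y$ is a limit point, then lower semicontinuity and monotonicity in $m$ give $I_l(y)+J(x-y)\le I(x)$ for every $l$. Thus $(C\ic J)(x)\le I(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:convex}, a regular subsequence has characteristics $(C,j)$. This proves (i). Under the hypothesis of (ii), all regular subsequences have the same characteristics. By Lemmas \ref{l:convex} and \ref{l:jumps}, $C$ and $J$ have the stated properties, and the LDP holds along each regular subsequence with rate function $C\ic J$. Every subsequence contains a regular one, so the LDP holds along the whole sequence. The last statement follows in the same way, using (F1) and the uniqueness of the rate function.
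\end{proof}

The theorem also tells us when a big jump is needed. This happens where $I$ is smaller than $C$.

\begin{corollary}\label{c:cond}
In the situation of Theorem \ref{t:main}(ii), let $I=C\ic J$. For all open $G$ and $\vep>0$,
$$
\liminf_{n\to\infty}a_n^{-1}\log P(S_n\in G,\ \|V_n\|\le\vep)\ge-\inf_GC\,.
$$
If $A$ is a Borel set with $\inf_{int(A)}I<\inf_{cl(A)}C$, then there is $\vep>0$ such that $P(\|V_n\|>\vep\mid S_n\in A)\to1$.
\end{corollary}

\begin{proof}
The first statement holds along regular subsequences, since $I_m\le C$. If the second fails, then there are $n_m\uparrow\infty$ with
$$
P(\|V_{n_m}\|\le1/m\mid S_{n_m}\in A)\ge\exp(-a_{n_m}/m)\,.
$$
Along a regular subsequence of $(n_m)$, this gives $\inf_{cl(A)}I_l\le\inf_{int(A)}I$ for all $l$. By compactness the same is true with $C$ in place of $I_l$, a contradiction.
\end{proof}

It remains to check exponential tightness. For a continuous seminorm $q$, put
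$$
\Gamma(q):=\lim_{\vep\downarrow0}\limsup_{n\to\infty}\frac n{a_n}\log E\left[\cosh(a_nq(X_n))\one(\|X_n\|\le\vep)\right]\,.
$$
Consider the following conditions.
\begin{enumerate}
\item[(T1)] For all $\vep>0$, $\limsup_na_n^{-1}\log p_n(\vep)<0$. For all $\vep,M>0$, there is a compact $K$ with $nP(X_n\notin K\cup B_\vep)\le e^{-Ma_n}$ for large $n$.
\item[(T2)] $\Gamma(b\|\cdot\|)<\infty$ for some $b>0$.
\item[(T3)] For every $t>0$, there is a finite-dimensional subspace $F$ with $\Gamma(t\dist(\cdot,F))<1$.
\end{enumerate}

\begin{theorem}\label{t:tight}
Under \eqref{e:lln}, conditions {\rm(T1)--(T3)} imply that $(S_n)$ is exponentially tight. If $\bbb=\bbr^d$, then $(S_n)$ is exponentially tight if and only if {\rm(T1)} and {\rm(T2)} hold.
\end{theorem}

\begin{proof}
Let $q\le\|\cdot\|$ be a seminorm, and let $Y,Y'$ be independent with law $\mu_n(\cdot\mid B_\vep)$. Given the past, each increment of the Doob martingale of $q(T^\vep_{n,k})$ has the form $g(Y)-Eg(Y)$, where $|g(y)-g(y')|\le q(y)+q(y')$. By Jensen's inequality, symmetry and the convexity of $\cosh$,
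$$
Ee^{u(g(Y)-Eg(Y))}\le E\cosh\{u(g(Y)-g(Y'))\}\le E\cosh(2uq(Y))\,.
$$
Therefore, for $s>0$ and $k\le n$,
$$
Ee^{sa_nq(T^\vep_{n,k})}\le\exp\left(sa_nE\|T^\vep_{n,k}\|\right)\{E\cosh(2sa_nq(Y))\}^n\,.
$$
By Lemma \ref{l:basic}, the first factor is $e^{o(a_n)}$, uniformly in $k$.

Fix $M,\delta>0$. Use this bound with $s=(M+2)/\delta$ and $q=\dist(\cdot,F)$, where $F$ is given by (T3) for $t=2s$. Use it also with $s=b/2$ and $q=\|\cdot\|$. For small $\vep$ and large $L$, Markov's inequality shows that
$$
P\bigl(T^\vep_{n,k}\notin(F\cap B_L)^\delta\bigr)\le2e^{-Ma_n}
$$
for all large $n$ and all $k\le n$. By (T1), there are $R$ and a compact $K$ such that, outside an event of probability $2e^{-Ma_n}$, at most $R$ summands exceed $\vep$ in norm and all of these lie in $K$. Given these summands, the sum of the others is distributed as some $T^\vep_{n,k}$. So $S_n$ is within $\delta$ of a fixed compact set, except with probability $4e^{-Ma_n}$. Exponential tightness follows from (F1).

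In $\bbr^d$, (T3) holds with $F=\bbr^d$. Conversely, exponential tightness implies (T1), by Lemma \ref{l:basic}, \eqref{e:V}, and Lemma \ref{l:jumps} applied to subsequences. For (T2) we may use the Euclidean norm. Since $u\mapsto\cosh\sqrt u$ is convex,
\begin{equation}\label{e:coord}
\cosh\bigl(\|y\|/\sqrt d\bigr)\le\frac1d\sum_{i=1}^d\cosh y_i\,.
\end{equation}
Together with \eqref{e:mgf}, this gives $\Gamma(cd^{-1/2}\|\cdot\|)\le1$.
\end{proof}

Thus in $\bbr^d$, Theorems \ref{t:main} and \ref{t:tight} decide the LDP in terms of the law of one summand.

\section{Large deviations: the possible rate functions}\label{sec:class}

We now drop the assumption \eqref{e:lln}. Note that a subadditive rate function $J$ vanishes at the origin and nowhere else, because $J(z)=0$ implies $J(rz)=0$ for all integers $r\ge1$. The first result is the classification announced in \eqref{e:main}.

\begin{theorem}\label{t:class}
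Let $I$ be a rate function on a separable Banach space. The following are equivalent.
\begin{enumerate}
\item[(a)] The row sums of some array with i.i.d.\ rows satisfy the LDP with rate function $I$, at some speed.
\item[(b)] $I=C\ic J$, where $C$ is a convex rate function and $J$ is a subadditive rate function.
\end{enumerate}
If {\rm(b)} holds, then the speed in {\rm(a)} can be any sequence $a_n\gg n$.
\end{theorem}

Here and below, ``i.i.d.\ rows'' refers to the entries within each row. For the proof we need two lemmas.

\begin{lemma}\label{l:center}
If $S_n$ satisfies an LDP, then every subsequence has a further subsequence along which $S_n$ converges in probability to a constant.
\end{lemma}

\begin{proof}
By (F1) the sequence is tight. Any weak limit point is carried by the compact set $\{I=0\}$. Its image under $f\in\bbb^*$ is a weak limit of sums of a growing number of i.i.d.\ terms, and is therefore infinitely divisible. An infinitely divisible law with bounded support is a point mass. Countably many functionals separate the points of $\bbb$, so the limit point is itself a point mass.
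\end{proof}

\begin{lemma}\label{l:constr}
Every subadditive rate function occurs at every speed. Every convex rate function occurs at every speed $a_n\gg n$.
\end{lemma}

\begin{proof}
Let $J$ be subadditive. Choose $z_1,z_2,\ldots$ so that the points $(z_i,J(z_i))$ are dense in the graph of $J$ over $\{J<\infty\}$; repetitions are allowed. Put $m=\lfloor\min(\sqrt{a_n},n/2)\rfloor$. For $i\le m$, let a summand be of type $i$ with probability $n^{-1}e^{-a_nJ(z_i)}$, and then let it equal $z_i$. Otherwise let it be zero. The probability of having exactly $r_i$ summands of type $i$ for each $i$ is at most
$$
\prod_{i\le m}\frac{e^{-a_nr_iJ(z_i)}}{r_i!}\le\exp\Bigl\{-a_nJ\Bigl(\sum_ir_iz_i\Bigr)\Bigr\}\prod_{i\le m}\frac1{r_i!}\,.
$$
Hence $P(S_n\in A)\le\exp(m-a_n\inf_AJ)$ for every Borel $A$. For $i\le m$, we have $P(S_n=z_i)\ge\exp\{-a_nJ(z_i)-2m\}$. Since $1\ll m\ll a_n$, the LDP follows.

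Let $C$ be convex, and let $l=a_n/n\to\infty$. Choose $y_1,y_2,\ldots$ with $C(y_1)=0$ so that the points $(y_i,C(y_i))$ are dense in the graph of $C$ over $\{C<\infty\}$. Put $m=\lceil l\rceil$. For $i\le m$, let $X_n=y_i/n$ with probability proportional to $e^{-lC(y_i)}$. The normalizing constant lies in $[1,m]$. By convexity,
$$
P(S_n\in A)\le m^n\exp\bigl(-a_n\inf_AC\bigr)\,,\qquad P(S_n=y_i)\ge m^{-n}e^{-a_nC(y_i)}\,.
$$
Since $n\log m\ll a_n$, the LDP follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
Assume (a). By Lemma \ref{l:center}, $S_n\prob x_0$ along a subsequence. The array with entries $X_{ni}-x_0/n$ satisfies \eqref{e:lln} along it, and is exponentially tight. Theorem \ref{t:main} gives $I(x_0+\cdot)=C\ic J$, and the shift can be absorbed in $C$. Conversely, assume (b). Add, entry by entry, two independent arrays given by Lemma \ref{l:constr}, and use (F2).
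\end{proof}

Most limit theorems have speed at most of order $n$, and then much more can be said about the convex part. A speed asymptotic to a positive multiple of $n$ reduces to $a_n=n$, on multiplying $I$ by a constant. For a law $\varrho$ on $\bbr^d$, let $\Lambda_\varrho(f):=\log\int e^f\,d\varrho$. We call $\varrho$ a \emph{Cram\'er law} if $\Lambda_\varrho$ is finite near the origin.

\begin{theorem}\label{t:lk}
Let $\bbb=\bbr^d$, and suppose that either $a_n=n$ or $a_n\ll n$. A rate function $I$ occurs for some array with i.i.d.\ rows at speed $a_n$ if and only if
\begin{equation}\label{e:lk}
I=\Lambda_\varrho^*\ic J\,,
\end{equation}
where $J$ is a subadditive rate function and $\varrho$ is a Cram\'er law, which in the case $a_n\ll n$ must be infinitely divisible. The law $\varrho$ is determined by $I$. For every array that satisfies this LDP,
\begin{equation}\label{e:block}
a_nS_{n,k_n}\Longrightarrow\varrho\,,\qquad\mbox{where }k_n:=\lfloor n/a_n\rfloor\,.
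\end{equation}
\end{theorem}

When $a_n\ll n$, the classical L\'evy--Khintchine formula reads
$$
\Lambda_\varrho(f)=f(x_0)+\frac12Q(f)+\int\left(e^{f(x)}-1-f(x)\right)\Pi(dx)\,,
$$
with a nonnegative quadratic form $Q$ and a L\'evy measure $\Pi$. So, up to a shift, every rate function at such a speed is the infimal convolution of a Gaussian part, a Poisson part and a big-jump part. Notice also that, by \eqref{e:block}, an LDP at these speeds forces a weak limit theorem for blocks of summands.

\begin{proof}[Proof of Theorem \ref{t:lk}]
We start with sufficiency. By Cram\'er's theorem \citep[Corollary 6.1.6]{dembo:zeitouni:1998}, the average of $\lceil a_n\rceil$ i.i.d.\ vectors with law $\varrho$ satisfies the LDP with speed $a_n$ and rate function $\Lambda_\varrho^*$. In both cases this average is distributed as a sum of $n$ i.i.d.\ vectors. Now use Lemma \ref{l:constr} and (F2).

For necessity, start from any subsequence. By Lemma \ref{l:center}, we can pass to a further subsequence and subtract a vector $x_0/n$ from each summand so that \eqref{e:lln} holds. This shifts $I$ and any limit in \eqref{e:block} by the same vector, because $a_nk_n/n\to1$. We may also assume that the subsequence is regular, so that $I=C\ic J_0$ for a subadditive rate function $J_0$.

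Let $D$ be the interior of $\{C^*<\infty\}$. It contains the origin, by \eqref{e:mgf} and the inequality $C^*\le\uL$. By Lemma \ref{l:convex}, $\uL=\oL=C^*$ on $D$. So we can choose $n=n_m\uparrow\infty$ such that $p_n(1/m)\to0$ and $\Lambda_{n,1/m}\to C^*$ on a countable dense subset of $D$. By convexity, the convergence holds on all of $D$ \citep[Theorem 10.8]{rockafellar:1970}. For $\xi_m:=a_nT^{1/m}_{n,k_n}$, this means that
$$
\log Ee^{f(\xi_m)}\longrightarrow C^*(f)\,,\qquad f\in D\,.
$$
Since $D$ is open and contains the origin, $(\xi_m)$ is tight, and $(e^{f(\xi_m)})$ is uniformly integrable for each $f\in D$. Hence $\xi_m$ converges weakly to a Cram\'er law $\varrho$ with $\Lambda_\varrho=C^*$ on $D$. This law is infinitely divisible if $k_n\to\infty$. As $p_n(1/m)\to0$, \eqref{e:block} holds along $(n_m)$.

Let $h(x):=\sup_{f\in D}f(x)$, which is a convex and subadditive rate function. The transform of the convex rate function $\Lambda_\varrho^*\ic h$ equals $\Lambda_\varrho$ on $cl(D)$ and is infinite elsewhere. It thus agrees with $C^*$ off the boundary of $D$. Both functions are convex and lower semicontinuous, so radial limits show that they also agree on the boundary. Therefore $C=\Lambda_\varrho^*\ic h$, and \eqref{e:lk} holds with $J=h\ic J_0$.

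It remains to show that \eqref{e:lk} determines $\varrho$; then \eqref{e:block} holds along the whole sequence. The mean $x_0$ of $\varrho$ is the only zero of $I$. Choose $\kappa>0$ with $J\ge\kappa$ on $\{\|z\|\ge1\}$. For $0<\|z\|\le1$, subadditivity gives $\kappa\le\lceil1/\|z\|\rceil J(z)$, so $J(z)\ge\kappa\|z\|/2$. We claim that for all small $f$,
\begin{equation}\label{e:local}
\sup_{\|x-x_0\|\le1}\{f(x)-I(x)\}=\Lambda_\varrho(f)\,.
\end{equation}
Taking $x=\nabla\Lambda_\varrho(f)$ shows that the left side is at least the right. For the converse, let $\|f\|\le\kappa/2$ and $\|x-x_0\|\le1$. Write $x=y+z$, and consider $f(x)-\Lambda_\varrho^*(y)-J(z)$. If $\|z\|\le1$, this is at most $\Lambda_\varrho(f)+f(z)-J(z)\le\Lambda_\varrho(f)$. If $\|z\|>1$, it is at most $f(x)-\kappa\le f(x_0)\le\Lambda_\varrho(f)$. This proves \eqref{e:local}. So $I$ determines $\Lambda_\varrho$ near the origin, and hence determines $\varrho$.
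\end{proof}

For rate functions that grow faster than linearly, the criterion takes a closed form. It contains a converse to the G\"artner--Ellis theorem.

\begin{corollary}\label{c:super}
Let $I$ be a rate function with $I(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. If $I$ occurs for an array with i.i.d.\ rows, then it is convex. If $I$ is convex and \eqref{e:lln} holds, then $S_n$ satisfies the LDP with rate function $I$ if and only if it is exponentially tight and
\begin{equation}\label{e:super}
a_n^{-1}\log p_n(\vep)\to-\infty\,,\qquad\Lambda_{n,1}(f)\to I^*(f)
\end{equation}
for all $\vep>0$ and $f\in\bbb^*$. In $\bbr^d$, exponential tightness follows from \eqref{e:super}.
\end{corollary}

\begin{proof}
Suppose that $I=C\ic J$ and $C(x_0)=0$. Then $I(x_0+rz)\le rJ(z)$ for all integers $r\ge1$. So $J=\infty$ off the origin, and $I=C$. This proves the first statement. It also shows that, under the LDP, $j=\infty$ off the origin along regular subsequences, which gives the first condition in \eqref{e:super}. That condition implies that for $\vep<1$ and large $n$,
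$$
0\le\L{}_{n}:=\Lambda_{n,1}(f)-\Lambda_{n,\vep}(f)\le2a_n^{-1}e^{2a_n\|f\|}p_n(\vep)\longrightarrow0\,.
$$
Since $I^*$ is finite everywhere, Lemma \ref{l:convex} now gives the second condition. Conversely, \eqref{e:super} and the last display show that the array has characteristics $C=I$ and $j=\infty$ off the origin. So Theorem \ref{t:main} applies. In $\bbr^d$, \eqref{e:super} implies (T1), and it implies (T2) by \eqref{e:coord}.
\end{proof}

For example, no array with i.i.d.\ rows has the rate function $\min\{x^2,(x-2)^2+1\}$ on the line. The function $|x|^p$ occurs at every speed if $0<p\le1$ or $p=2$. For any other $p>1$ it occurs exactly at the speeds $a_n\gg n$, because no positive multiple of it is the Cram\'er transform of a law.

\section{Large deviations: two heavy-tailed models}\label{sec:ex}

We first return to the model of \cite{chakrabarty:2012}. Give $\bbr^d$ the Euclidean norm. Let $H$ be regularly varying with index $\alpha\in(0,2)$, with a spectral measure of full support. Assume that $H$ is symmetric if $\alpha=1$ and centered if $\alpha>1$. Let $L\ge0$ be independent of $H$ and have some finite exponential moment. For a sequence $M_n\to\infty$, put
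$$
Z_n:=H\one(\|H\|\le M_n)+\frac H{\|H\|}(M_n+L)\one(\|H\|>M_n)\,,
$$
and $\pi_n:=nP(\|H\|>M_n)$. The truncation is soft if $\pi_n\to0$, hard if $\pi_n\to\infty$, and intermediate if $\pi_n$ has a finite positive limit.

\begin{theorem}\label{t:trunc}
Let $1\le r_n\ll n$ and $r_n\gg\pi_n$, and let $X_n=Z_n/(r_nM_n)$. Then $S_n$ satisfies the LDP with speed $a_n=r_n\log(r_n/\pi_n)$ and rate function
$$
I(x)=\begin{cases}\lceil\|x\|\rceil\,,&\mbox{if }r_n=1\mbox{ for all }n\,,\\ \|x\|\,,&\mbox{if }r_n\to\infty\,.\end{cases}
$$
\end{theorem}

The first case is the logarithmic form of Theorem 2.2 of \cite{chakrabarty:2012}, and $I$ is purely a jump cost. The second case holds in all three regimes. In the intermediate one, it applies to every sequence $1\ll r_n\ll n$, with speed $r_n\log r_n$. The cumulant takes only the values $0$ and $\infty$ off the unit sphere, so the G\"artner--Ellis theorem would not give the lower bound.

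\begin{proof}
Put $U:=Z_n/M_n$ and $\theta:=\log(r_n/\pi_n)$, so that $a_nX_n=\theta U$ and $a_n=\pi_n\theta e^\theta$. Then $\theta\to\infty$, and $\theta=O(\log M_n)$ because $r_n\le n$ eventually. By Karamata's theorem,
\begin{equation}\label{e:kar}
n\|EU\|+nE\|U\|^2=O(\pi_n)\,,
\end{equation}
which implies \eqref{e:lln}.

Suppose that $r_n=1$. By regular variation, $nP(\|U-z\|<\delta)$ is of exact order $\pi_n=e^{-a_n}$ when $0<\delta<\|z\|\le1$. Also $nP(\|U\|>1+\delta)=\pi_nP(L>\delta M_n)$, which is superexponentially small. So $j=1$ on $B_1\setminus\{0\}$, $j=\infty$ outside $B_1$, and $J(x)=\lceil\|x\|\rceil$. If $r_n\to\infty$, then $p_n(\vep)\le r_nP(L>\vep r_nM_n/2)$ for large $n$, so $j=\infty$ off the origin. In both cases (T1) holds.

Let $w:=\min(1,\vep r_n)$. Since $\theta\ll M_n$, \eqref{e:kar} and the assumption on $L$ give, for each fixed $b>0$,
$$
nE\left[\|U\|^2e^{b\theta\|U\|}\one(\|U\|\le\vep r_n)\right]=O\left(\pi_ne^{bw\theta}\right)\,.
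$$
By \eqref{e:kar} again,
\begin{equation}\label{e:lin}
E\left[(1+\theta f(U))\one(\|U\|\le\vep r_n)\right]=1+O(\theta\pi_n/n)\,.
\end{equation}
Using $0\le e^u-1-u\le u^2e^{|u|}$, we obtain $\Lambda_{n,\vep}(f)=O(\theta e^{(\|f\|w-1)\theta})$. The same calculation gives $\Gamma(b\|\cdot\|)=0$ for $b<1$, so (T2) holds. If $r_n=1$, we conclude that $\uL=\oL=0$. Then $C$ is infinite off the origin, and $I=J$.

If $r_n\to\infty$, we conclude that $\uL(f)=\oL(f)=0$ for $\|f\|<1$. Also $\uL\ge0$ everywhere, by \eqref{e:lin}. Let $\|f\|>1$. For some $\eta,c'>0$, the event $\{f(U)>1+\eta,\ \|U\|\le2\}$ has probability at least $2c'\pi_n/n$ for large $n$. Put $u:=r_n/n\to0$. By \eqref{e:lin}, for every fixed $K$ and large $n$,
$$
E\left[e^{\theta f(U)}\one(\|U\|\le\vep r_n)\right]\ge1+c'ue^{\eta\theta}\ge1+Kue^{\eta\theta/2}\ge e^{Ku\eta\theta/2}\,.
$$
The last step is convexity of the exponential, as $Ku\le1$. Hence $\uL(f)\ge K\eta/2$ for all $K$, that is, $\uL(f)=\infty$. So $C(x)=\|x\|$. Theorems \ref{t:main} and \ref{t:tight} complete the proof.
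\end{proof}

The second model is infinite-dimensional. Let $H$ be a centered random vector in $\bbb$, and let $0<\gamma<1$. Assume that, as $t\to\infty$, $H/t$ satisfies the LDP with speed $t^\gamma$ and some rate function $j_H$. An example, with $\gamma=2/3$, is the third tensor power of a centered Gaussian vector in a Hilbert space. Let $J_H$ be obtained from $j_H$ as in \eqref{e:J}, and let $C_H$ be the transform of $f\mapsto\frac12Ef(H)^2$. The next result extends the theorems of \cite{nagaev:1969} and \cite{brosset:2020}, at the logarithmic level, to Banach spaces. For empirical means in $\bbr^d$, compare \cite{gantert:2026}.

\begin{theorem}\label{t:weibull}
Let $\beta>1/2$, $b_n=n^\beta$ and $X_n=H/b_n$, and assume \eqref{e:lln}. Then $S_n$ satisfies the LDP with speed $a_n=\min(b_n^2/n,b_n^\gamma)$ and rate function
$$
I=\begin{cases}C_H\,,&\beta<1/(2-\gamma)\,,\\ C_H\ic J_H\,,&\beta=1/(2-\gamma)\,,\\ J_H\,,&\beta>1/(2-\gamma)\,.\end{cases}
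$$
\end{theorem}

\begin{proof}
By scaling, $j_H$ is positively homogeneous of degree $\gamma$, so it vanishes only at the origin. Hence $P(\|H\|>t)\le e^{-\kappa t^\gamma}$ for some $\kappa>0$ and all large $t$. Since $\log n\ll a_n$, (T1) holds. We have $j=j_H$ if $a_n=b_n^\gamma$, and $j=\infty$ off the origin if $a_n\ll b_n^\gamma$.

Put $u_n:=a_n/b_n\le b_n^{\gamma-1}$ and $v:=\lim nu_n^2/a_n$. Then $v=1$ if $\beta\le1/(2-\gamma)$, and $v=0$ otherwise. On $\{\|H\|\le\vep b_n\}$ we have $u_n\|H\|\le\vep^{1-\gamma}\|H\|^\gamma$. So for fixed $f$ and small $\vep$, dominated convergence gives
$$
u_n^{-2}E\left[\left(e^{u_nf(H)}-1-u_nf(H)\right)\one(\|H\|\le\vep b_n)\right]\longrightarrow\frac12Ef(H)^2\,.
$$
The contribution of $\{\|H\|>\vep b_n\}$ to $E[1+u_nf(H)]=1$ decays faster than any power of $n$. Thus $\uL(f)=\oL(f)=\frac v2Ef(H)^2$. In the same way, $\Gamma(q)=\frac v2Eq(H)^2$ for every continuous seminorm $q$. This gives (T2). It also gives (T3), because $E\dist(H,F)^2$ can be made arbitrarily small by enlarging $F$. Now apply Theorems \ref{t:main} and \ref{t:tight}.
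\end{proof}

\section{Conclusions}\label{sec:con}

The two behaviors found for softly and hard truncated power laws are the only ones available to a triangular array with i.i.d.\ rows and a good rate function. Every such rate function is the infimal convolution of a convex cost, paid by biasing the summands, and a subadditive cost, paid by big jumps. Both costs are computed from the law of one summand, and heavy tails make themselves felt exactly where the convolution lies below the convex cost. In $\bbr^d$, the speed determines which convex parts are needed: Cram\'er transforms of infinitely divisible laws when $a_n\ll n$, Cram\'er transforms of general laws when $a_n=n$, and all convex rate functions when $a_n\gg n$.

The results have three limits. They concern logarithmic asymptotics only. They do not cover rate functions with non-compact sublevel sets, such as the bounded one that an untruncated power law produces. Finally, in infinite dimensions our conditions for exponential tightness are only shown to be sufficient.

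\end{document}
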